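\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Bez}{\operatorname{B\acute{e}z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\MWs}{\mathrm{MW}^{\mathrm s}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\pN}{\pi_0^{\mathrm N}}
\newcommand{\plus}{\oplus^{\mathrm N}}
\newcommand{\ppn}{[\PP,\PP]^{\mathrm N}}
\newcommand{\ppa}{[\PP,\PP]^{\A^1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
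\newtheorem{remark}[theorem]{Remark}

\title[Homotopy classes of rational functions]{A short proof of Cazanave's theorem on homotopy classes of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field, the pointed endomorphisms of $\PP$, taken up to naive homotopy, form a monoid. Cazanave showed that the B\'ezout form computes this monoid and that its group completion is the group of $\A^1$-homotopy classes. We give a shorter proof of both results. The two additions are compared by deforming the diagonal of $\PP\times\PP$, without homotopy purity. One induction on the degree gives both injectivity statements, without a presentation of the Witt group.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Morel and Voevodsky \cite{MV} attach to pointed smooth $k$-schemes $Y$ and $Z$ a set $[Y,Z]^{\A^1}$ of pointed $\A^1$-homotopy classes. It is defined by localizing a model category, so its elements need not come from morphisms of schemes. The following notion is more concrete.

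\begin{definition}
A \emph{pointed naive homotopy} is a morphism $Y\times\A^1\to Z$ which sends $\{y_0\}\times\A^1$ to $z_0$, where $y_0$ and $z_0$ are the base points. It relates its restrictions to $Y\times\{0\}$ and $Y\times\{1\}$. We write $\sim$ for the equivalence relation on pointed morphisms generated in this way, and $[Y,Z]^{\mathrm N}$ for the set of classes.
\end{definition}

For the projective line, pointed at $\infty=[1:0]$, Cazanave \cite{Caz} determined how the two notions are related. Since $\PP$ is a suspension, $\ppa$ is a group.

\begin{theorem}[Cazanave]\label{th:main}
For every field $k$, an explicit addition $\plus$ of rational functions makes $\ppn$ a monoid, and the canonical map $\nu\colon\ppn\to\ppa$ is its group completion.
\end{theorem}

He also identified this monoid in terms of symmetric bilinear forms. We prove both results, in the precise forms given in theorems~\ref{th:bezout} and~\ref{th:completion}. The proof is simpler than that of \cite{Caz}\footnote{Our comparisons refer to the arXiv version of December 2009.} in three respects.
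\begin{enumerate}
\item In \cite{Caz}, the additivity of $\nu$ is proved by reducing to a summand of degree one, passing to cofibres, applying homotopy purity and computing an action of the fundamental group. We observe that $f\plus g$ is the restriction to the diagonal of a morphism defined on an open subset of $\PP\times\PP$, and we push the diagonal onto two coordinate lines. This needs only the contractibility of affine spaces, and it treats all $f$ and $g$ at once.
\item In \cite{Caz}, injectivity rests on the chain lemma behind the presentation of the Witt group \cite[III.5.6]{MH}. We show directly that two functions with the same invariants have a common summand of degree one. The argument is the same in every characteristic.
\item Theorem~\ref{th:main} no longer depends on the theory of forms over $k[T]$, which is needed only for theorem~\ref{th:bezout}.
\end{enumerate}
Beyond the foundations in \cite{MV}, we quote two results, both also used in \cite{Caz}: the classical formula for the determinant of a B\'ezout matrix, and Morel's computation of $\ppa$. The latter is not used for theorem~\ref{th:bezout}.

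Several ingredients are borrowed, and are reproved here. The law $\plus$, lemmas~\ref{lem:gen} and~\ref{lem:diag}, the lifting of homotopies in degree two, and the idea of moving a base point along a path in $\SL_2$ are Cazanave's. The deformation of the diagonal is modelled on the classical comparison of the two products of loops in a topological group. The induction is modelled on the usual proof of Witt's chain equivalence theorem.

Among later works, Kass and Wickelgren \cite{KW} adapt an argument of Hurwitz to reprove the stable part of Cazanave's result. Balch Barth, Hornslien, Quick and Wilson \cite{BHQW} use the action of $\SL_2$ to construct a group completion of $\ppn$ out of maps from the Jouanolou device; they identify it with $\ppa$ by means of theorem~\ref{th:main}. Igieobo, McKean, Sanchez, Taylor and Wickelgren \cite{IMSTW} show that different pinch maps of $\PP$ give different sums, so we take care to fix the group law in \S\ref{sec:loops}.

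\subsection*{Overview}
\begin{itemize}
\item Section~\ref{sec:functions} translates morphisms and homotopies into polynomials.
\item Section~\ref{sec:naive} defines the monoid $\ppn$ and computes it.
\item Section~\ref{sec:motivic} compares it with $\ppa$. The main new argument is in \S\ref{sec:additivity}.
\item Appendix~\ref{sec:harder} proves the theorem of Harder on forms over $k[T]$.
\end{itemize}

\section{Rational functions and their homotopies}\label{sec:functions}

This section fixes notation for the two kinds of objects that we deform: rational functions and symmetric matrices.

\begin{definition}
Let $R$ be a $k$-algebra and $n\geq0$. We write $\F_n(R)$ for the set of pairs $A/B$ of polynomials in $R[X]$ which generate the unit ideal, with $A$ monic of degree $n$ and $\deg B<n$. Thus $\F_0(R)=\{1/0\}$. We write $\Sy_n(R)$ for the set of invertible symmetric $n\times n$ matrices over $R$.
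\end{definition}

Let $R$ be $k$ or $k[T]$. Every line bundle on $\PP_R$ is some $\mathcal O(n)$. A morphism $\PP_R\to\PP$ is therefore given by two binary forms of the same degree $n$ without common zero, unique up to a factor in $k^\times$. It is pointed when the coefficient of $X^n$ in the second form vanishes. In the first form this coefficient is then a unit, which we scale to $1$. So the pointed endomorphisms of $\PP$ are the elements of $\coprod_n\F_n(k)$, and the pointed naive homotopies are the elements of $\coprod_n\F_n(k[T])$.

In the same way, a matrix $S\in\Sy_n(k[T])$ is a \emph{homotopy} from $S(0)$ to $S(1)$. Let $\pN\Sy_n(k)$ be the quotient of $\Sy_n(k)$ by the equivalence relation so generated. We call $S$ and ${}^tPSP$ \emph{$\SL$-congruent} when $\det P=1$. Over $k$, $\SL$-congruent matrices are homotopic: write $P$ as a product of elementary matrices and multiply their off-diagonal entries by $T$.

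\section{The monoid of naive classes}\label{sec:naive}

We recall the addition law in \S\ref{sec:sum} and the B\'ezout matrix in \S\ref{sec:bez}. The classification is stated in \S\ref{sec:statement} and proved in \S\ref{sec:proof}.

\subsection{The sum of two rational functions}\label{sec:sum}

Let $f=A/B\in\F_n(R)$ with $n\geq1$. There is a unique relation $AU+BV=1$ with $\deg U,\deg V<n$. Put
\[
M_f=\begin{pmatrix}A&-V\\B&U\end{pmatrix},\qquad M_{1/0}=\mathrm{id}.
\]
The matrices $M_f$ with $f\in\F_n(R)$ are exactly the elements of $\SL_2(R[X])$ with leading term $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)X^n$. Hence the rule
\[
M_{f\plus g}=M_fM_g
\]
makes $\coprod_n\F_n(R)$ a graded monoid, naturally in $R$. In particular $\ppn$ is a graded monoid. For $P$ monic of positive degree and $u\in k^\times$ one has
\begin{equation}\label{eq:sum}
\frac Pu\plus\frac AB=\frac{PA-B/u}{uA}.
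\end{equation}
For $u_1,\dots,u_n\in k^\times$, let $[u_1,\dots,u_n]=X/u_1\plus\dots\plus X/u_n$, and let $\langle u_1,\dots,u_n\rangle$ be the diagonal matrix with these entries.

\begin{lemma}\label{lem:gen}
Every $f\in\F_n(k)$ is homotopic to some $[u_1,\dots,u_n]$.
\end{lemma}

\begin{proof}
Let $f=A/B$, and use induction on $n\geq1$. If $B$ is not constant, write $B=uA'$ with $A'$ monic, and divide: $A=PA'-B'/u$ with $\deg B'<\deg A'$. By~\eqref{eq:sum}, $f=P/u\plus A'/B'$, and both summands have degree less than $n$. If $B=u$ is constant, moving the lower coefficients of $A$ linearly to zero gives $f\sim X^n/u$. This settles $n=1$. For $n\geq2$, the homotopy $X^n/(TX+u)$ leads to the first case.
\end{proof}

\subsection{B\'ezout matrices}\label{sec:bez}

For $A,B\in R[X]$ with $A$ monic of degree $n$ and $\deg B<n$, let $\Bez(A/B)$ be the symmetric matrix $(c_{ij})_{0\leq i,j<n}$ defined by
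\[
\delta_{A/B}=\frac{A(X)B(Y)-A(Y)B(X)}{X-Y}=\sum c_{ij}X^iY^j.
\]
Its determinant is, up to sign, the resultant of $A$ and $B$ \cite[chapter~12, \S1]{GKZ}. So it lies in $\Sy_n(R)$ if and only if $A/B$ lies in $\F_n(R)$. In particular, homotopic functions have homotopic B\'ezout matrices.

\begin{lemma}\label{lem:diag}
The matrix $\Bez[u_1,\dots,u_n]$ is $\SL$-congruent to $\langle u_1,\dots,u_n\rangle$.
\end{lemma}

\begin{proof}
For $f=A/B$ of degree $m$, formula~\eqref{eq:sum} gives
\[
\delta_{X/u\plus f}=uA(X)A(Y)+\delta_f.
\]
In the basis $(\pm A,1,X,\dots,X^{m-1})$ this tensor has matrix $\langle u\rangle\oplus\Bez(f)$. Choose the sign so that the basis has determinant $1$, and use induction.
\end{proof}

\subsection{The classification theorem}\label{sec:statement}

Let $\GW(k)$ be the Grothendieck group of non-degenerate symmetric bilinear forms over $k$. Two forms have the same class in it when they become isometric after a third form is added to both. Let $\MWs_n(k)\subset\GW(k)$ be the set of classes of forms of rank $n$. The determinant maps this set to $k^\times/k^{\times2}$.

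\begin{theorem}[Cazanave]\label{th:bezout}
The two maps
\[
\ppn\xrightarrow{\ \Bez\ }\coprod_{n\geq0}\pN\Sy_n(k)
\xrightarrow{\ (\mathrm{class},\,\det)\ }
\coprod_{n\geq0}\MWs_n(k)\times_{k^\times/k^{\times2}}k^\times
\]
are well-defined isomorphisms of graded monoids.
\end{theorem}

The law in the middle is the block sum. The right-hand side is a submonoid of $\GW(k)\times k^\times$, whose term of degree $0$ is understood to consist of the neutral element alone.

\subsection{Proof of theorem~\ref{th:bezout}}\label{sec:proof}

We first find summands of degree one in a given function. Injectivity follows by induction, and the remaining assertions are checked last.

\subsubsection{Splitting off a summand}

\begin{lemma}\label{lem:split}
Let $n\geq2$ and $c,u_1,\dots,u_n\in k^\times$. Suppose that $\sum u_ix_i^2\in\{0,c\}$ for some non-zero $x\in k^n$. Then $[u_1,\dots,u_n]\sim[c]\plus h$ for some $h\in\F_{n-1}(k)$. For $n=2$ one can take $h=[u_1u_2/c]$.
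\end{lemma}

\begin{proof}
Let $n=2$. In a basis of determinant $1$ beginning with $x$, the matrix of $\langle u_1,u_2\rangle$ has upper left entry $c$ or $0$. In the second case its determinant does not depend on the lower right entry, which we move linearly to $c$. In both cases $c$ is now a diagonal entry. Completing the square shows that $\langle u_1,u_2\rangle$ is homotopic to $\langle c,u_1u_2/c\rangle$.

By lemma~\ref{lem:diag}, it remains to see that functions of degree $2$ with homotopic B\'ezout matrices are homotopic. We have
\begin{equation}\label{eq:two}
\Bez\frac{X^2+a_1X+a_0}{b_1X+b_0}=\begin{pmatrix}a_1b_0-a_0b_1&b_0\\b_0&b_1\end{pmatrix}.
\end{equation}
The second row of a matrix in $\Sy_2(k[T])$ generates the unit ideal, so one can solve for $a_0,a_1\in k[T]$. Thus every homotopy of matrices lifts. Two functions over $k$ with the same matrix are joined by the straight line in $(a_0,a_1)$, so the lifts of a chain of homotopies can be connected to each other and to the given functions.

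Let $n\geq3$. If $x_2=\dots=x_n=0$, apply the case $n=2$ to $[u_1,u_2]$ and the vector $(x_1,0)$. Otherwise let $s=\sum_{i\geq2}u_ix_i^2$. Put $c'=s$ if $s\neq0$, and $c'=c$ if $s=0$. By induction, $[u_1,\dots,u_n]\sim[u_1,c']\plus h'$ for some $h'$. Apply the case $n=2$ to $[u_1,c']$, with the vector $(x_1,1)$ if $s\neq0$ and the vector $(0,1)$ if $s=0$.
\end{proof}

Taking $x=(0,1)$ and $c=u_2$ gives $[u_1,u_2]\sim[u_2,u_1]$. By lemma~\ref{lem:gen}, \emph{the monoid $\ppn$ is commutative}.

\subsubsection{Injectivity}

\begin{lemma}\label{lem:common}
Let $b$ and $b'$ be forms on $k^n$, $n\geq1$, with the same class in $\GW(k)$. Then $b(x,x)=b'(y,y)$ for some $(x,y)\neq(0,0)$.
\end{lemma}

\begin{proof}
Choose a non-degenerate space $E$ and an isometry
\[
\varphi\colon(k^n,b)\oplus E\to(k^n,b')\oplus E,\qquad(x,z)\mapsto(y,z').
\]
Let $E_0=\{z:\varphi(0,z)=(0,z)\}$. Since $\varphi$ preserves scalar products with $0\oplus E_0$, the linear map $(x,z)\mapsto z'-z$ takes values in $E_0^\perp$. Its kernel thus has dimension at least $n+\dim E_0$, and contains a vector $(x,z)$ outside $0\oplus E_0$. For this vector $z'=z$, so $b(x,x)=b'(y,y)$ and $(x,y)\neq(0,0)$.
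\end{proof}

\begin{proposition}\label{prop:inj}
Let $\theta\colon\ppn\to\GW(k)\times k^\times$ be a monoid morphism such that $\theta[u]=(\langle u\rangle,u)$ for all $u\in k^\times$. Then $\theta$ is injective.
\end{proposition}

\begin{proof}
Suppose $\theta(f)=\theta(g)$. By lemma~\ref{lem:gen} and a comparison of ranks, we may take $f=[u_1,\dots,u_n]$ and $g=[v_1,\dots,v_n]$. If $n\leq1$, the second component of $\theta$ shows that $f=g$.

For $n\geq2$, lemma~\ref{lem:common} gives $\sum u_ix_i^2=\sum v_iy_i^2$ with, say, $x\neq0$. Let $c$ be this common value if it is non-zero, and let $c=v_1$ otherwise. In both cases lemma~\ref{lem:split} yields $f\sim[c]\plus f'$ and $g\sim[c]\plus g'$, the latter being trivial when $c=v_1$. The target of $\theta$ is a group, so $\theta(f')=\theta(g')$. By induction on $n$ we get $f'\sim g'$, hence $f\sim g$.
\end{proof}

\subsubsection{Surjectivity and conclusion}

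The first map of theorem~\ref{th:bezout} is a monoid morphism by lemmas~\ref{lem:gen} and~\ref{lem:diag}. The second is well defined by proposition~\ref{prop:harder}, and it respects sums. Their composite is injective by proposition~\ref{prop:inj}.

Apply proposition~\ref{prop:harder} to a constant matrix and set $T=0$. This shows that every element of $\Sy_n(k)$ is $\SL$-congruent to a sum of blocks
\[
\langle u\rangle=\Bez\frac Xu\qquad\text{and}\qquad
\begin{pmatrix}0&u\\u&e\end{pmatrix}=\Bez\frac{X^2}{eX+u}.
\]
So the first map is surjective. The second is surjective because rescaling one basis vector multiplies a Gram determinant by an arbitrary non-zero square. Both maps are therefore bijective.\qed

\section{From naive to motivic classes}\label{sec:motivic}

We now prove theorem~\ref{th:main}, in the following form.

\begin{theorem}[Cazanave]\label{th:completion}
The map $\nu\colon(\ppn,\plus)\to\ppa$ is an injective monoid morphism, and it is a group completion.
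\end{theorem}

In \S\ref{sec:loops} we write $\nu(f)$ as a loop with three sides. Additivity (\S\ref{sec:additivity}) and the comparison with Morel's generators (\S\ref{sec:end}) are then computations with such loops.

\subsection{Homotopy classes as loops}\label{sec:loops}

For a space $Y$ in the sense of \cite{MV}, let $\Map(\Gm,Y)$ be the derived space of unpointed maps for the $\A^1$-model structure, and let $\Pi(Y)$ be its fundamental groupoid. We compose arrows from left to right.

Let $x$ be the coordinate of $\Gm$. A morphism $\Gm\to Y$ gives an object of $\Pi(Y)$. By a \emph{path} we mean a morphism $\Gm\times\A^1\to Y$, written as a formula in $x$ and $T$. Since $\Gm\times\A^1$ is a cylinder on $\Gm$, a path gives an arrow from its value at $T=0$ to its value at $T=1$, naturally in $Y$. This arrow is an identity if the path does not depend on $T$. An $\A^1$-weak equivalence induces an equivalence of groupoids, which gives the following rule.

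\begin{itemize}
\item[(A)] Two arrows of $\Pi(\A^1\times Y)$ with the same endpoints and the same image in $\Pi(Y)$ are equal. In a contractible space, such as $\A^d$, there is exactly one arrow between any two objects.
\end{itemize}

If $Y$ is pointed, the group $[S^1\wedge\Gm,Y]^{\A^1}$ is the fundamental group of the homotopy fibre of evaluation at $1$, $\Map(\Gm,Y)\to\Map(\mathrm{pt},Y)$. This evaluation has a section. So $[S^1\wedge\Gm,Y]^{\A^1}$ is, naturally in $Y$, a subgroup of the group of loops of $\Pi(Y)$ at the base point. The definition of a suspension gives a second rule.

\begin{itemize}
\item[(B)] Let $Y$ be the homotopy pushout of pointed spaces $Y'\leftarrow Z\to Y''$ with $Y'$ and $Y''$ contractible, so that $Y\simeq S^1\wedge Z$. The suspension of a pointed morphism $z\colon\Gm\to Z$ is the loop which goes from the base point to $z$ in $Y'$ and returns in $Y''$.
\end{itemize}

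The group law on $\ppa$ comes from the standard equivalence $\PP\simeq S^1\wedge\Gm$. This is the case $Y'=\PP-\{0\}$, $Y''=\A^1$, $Z=\Gm$, with the base point carried from $1$ to $\infty$ inside $Y'$. For a unit $u$ of $k[x,x^{-1}]$, consider the paths
\[
\alpha_u=[u:T]\quad\text{from $\infty$ to $u$ in $Y'$},\qquad
\beta=(1-T)x+T\quad\text{from $x$ to $1$ in $Y''$}.
\]
By (B), the identity of $\PP$ corresponds to the loop
\[
\lambda=\alpha_x\,\beta\,\alpha_1^{-1}.
\]
Thus $\nu(f)=f_*\lambda$, and the group law is the composition of loops.

\subsection{The two additions agree}\label{sec:additivity}

\begin{proposition}\label{prop:add}
For all pointed rational functions $f$ and $g$ over $k$, one has $(f\plus g)_*\lambda=f_*\lambda\cdot g_*\lambda$.
\end{proposition}

\begin{proof}
We may assume that $f=A/B$ has degree $n\geq1$. Let
\[
W=\PP\times\PP-\bigl(\{\infty\}\times g^{-1}(0)\bigr).
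\]
This open set contains $\A^1\times\PP$ and the point $(\infty,\infty)$. The matrix $M_f(y)$ is invertible for $y\in\A^1$. At $y=\infty$, the matrix $y^{-n}M_f(y)$ is regular with value $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, whose kernel is the point $0=[0:1]$. Hence
\[
\mu(y,z)=M_f(y)\cdot g(z)
\]
defines a morphism $\mu\colon W\to\PP$. It satisfies
\[
\mu(y,y)=(f\plus g)(y),\qquad\mu(y,\infty)=f(y),\qquad\mu(1,z)=M_f(1)\cdot g(z).
\]

\emph{Deforming the diagonal.} We work in $\Pi(W)$. For an arrow $\gamma$ of $\Pi(\PP)$, write $(\gamma,\gamma)$, $(\gamma,\infty)$ and $(1,\gamma)$ for its images under the three embeddings $\PP\to W$ just used. The morphism
\[
\A^2\to W,\qquad(s,t)\mapsto([1:s],[1:st])
\]
is well defined: it sends $\{s\neq0\}$ into $\A^1\times\PP$ and the line $s=0$ to $(\infty,\infty)$. Let $u$ be $1$ or $x$. By (A), the path $(0,T)$ followed by $(T/u,1)$ gives the same arrow of $\Pi(\A^2)$ as $(T/u,0)$ followed by $(1/u,T)$. The first of these four paths becomes constant in $W$, so
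\[
(\alpha_u,\alpha_u)=(\alpha_u,\infty)\,(u,\alpha_u).
\]
Consequently
\[
(\lambda,\lambda)=(\alpha_x,\infty)\,
\bigl[(x,\alpha_x)\,(\beta,\beta)\,(1,\alpha_1)^{-1}\bigr]\,(\alpha_1,\infty)^{-1}.
\]
The bracket runs from $(x,\infty)$ to $(1,\infty)$ inside $\A^1\times\PP$, and its projection to $\PP$ is $\lambda$. By (A) it equals $(\beta,\infty)(1,\lambda)$. Therefore
\[
(\lambda,\lambda)=(\lambda,\infty)\cdot(\alpha_1,\infty)\,(1,\lambda)\,(\alpha_1,\infty)^{-1}.
\]
Applying $\mu$, we obtain
\begin{equation}\label{eq:conj}
(f\plus g)_*\lambda=f_*\lambda\cdot
\bigl[f_*\alpha_1\cdot(M_f(1)\cdot g)_*\lambda\cdot(f_*\alpha_1)^{-1}\bigr].
\end{equation}

\emph{Moving the base point.} There is a matrix $N\in\SL_2(k[T])$ with
\[
N(0)=\mathrm{id},\qquad N(1)=M_f(1),\qquad N(T)\cdot\infty=f([1:T]).
\]
Indeed, the polynomials $T^nA(1/T)$ and $T^nB(1/T)$ have no common zero, so they form the first column of some $N'\in\SL_2(k[T])$. This column has the required values at $T=0$ and $T=1$. Hence $N'(0)^{-1}$ and $N'(1)^{-1}M_f(1)$ are upper unitriangular, and we take
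\[
N=N'\cdot\bigl((1-T)\,N'(0)^{-1}+T\,N'(1)^{-1}M_f(1)\bigr).
\]
Let $\tau$ be the path $(T,\infty)$ in $\A^1\times\PP$. By (A), $\tau\,(1,\lambda)\,\tau^{-1}=(0,\lambda)$. The image of this equality under $(t,z)\mapsto N(t)\cdot g(z)$ says that the bracket in~\eqref{eq:conj} is $g_*\lambda$.
\end{proof}

\subsection{Proof of theorem~\ref{th:completion}}\label{sec:end}

We first state the form of Morel's computation that we use. The Milnor--Witt group $\KMW_1(k)$ is an abelian group generated by symbols, written here $\{u\}$, for $u\in k^\times$. Multiplication by $\eta$ and reduction modulo $\eta$ give a homomorphism
\begin{equation}\label{eq:eta}
\KMW_1(k)\to\GW(k)\times k^\times,\qquad\{u\}\mapsto(\langle u\rangle-\langle1\rangle,\,u);
\end{equation}
see \cite[\S3.1]{Morel}.

Point $\A^2-\{0\}$ at $(1,1)$ and cover it by $\Gm\times\A^1$ and $\A^1\times\Gm$. The union of the lines $\{1\}\times\A^1$ and $\A^1\times\{1\}$ is contractible. Collapsing it leaves the pushout of the contractible spaces $Y'=\Gm\wedge\A^1$ and $Y''=\A^1\wedge\Gm$ along $\Gm\wedge\Gm$. This is the standard equivalence $\A^2-\{0\}\simeq S^1\wedge\Gm\wedge\Gm$.

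\begin{theorem}[Morel {\cite[theorem~6.40 and \S7.3]{Morel}}]\label{th:morel}
There is an exact sequence of groups
\[
0\to\KMW_1(k)\xrightarrow{\ \iota\ }\ppa\xrightarrow{\ \deg\ }\Z\to0.
\]
The identity has degree $1$, and $\iota\{u\}$ is the composite
\[
S^1\wedge\Gm\longrightarrow S^1\wedge\Gm\wedge\Gm\simeq\A^2-\{0\}\longrightarrow\PP
\]
of the suspension of $x\mapsto x\wedge u$ with the projection $(a,b)\mapsto[a:b]$.
\end{theorem}

This is the sequence obtained by $\Gm$-contraction from the $\Gm$-torsor $\A^2-\{0\}\to\PP$ and the isomorphism $\pi_1^{\A^1}(\A^2-\{0\})\cong\mathbf K_2^{\mathrm{MW}}$.\footnote{The base field in \cite{Morel} is perfect; see also \cite{HK} for finite fields. As usual, an arbitrary field is reached by essentially smooth base change from its prime field \cite[appendix~A]{Hoyois}.}

\begin{lemma}\label{lem:symbol}
For $u\in k^\times$, one has $\nu(X/u)=\lambda\cdot\iota\{u\}$.
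\end{lemma}

\begin{proof}
Consider the rectangle with straight sides
\[
(1,1)\to(x,1)\to(x,u)\to(1,u)\to(1,1)
\]
in $\A^2-\{0\}$. Its first and last sides lie on the collapsed lines, while the second maps to $Y'$ and the third to $Y''$. By (B), it is the suspension of $x\mapsto x\wedge u$. Its image $1\to x\to x/u\to1/u\to1$ in $\PP$ has sides alternately in $\A^1$ and in $\PP-\{0\}$. By (A), these sides are $\beta^{-1}$, $\alpha_x^{-1}\alpha_{x/u}$, $\beta/u$ and $\alpha_{1/u}^{-1}\alpha_1$. Carrying the base point to $\infty$ by means of $\alpha_1$ gives
\[
\iota\{u\}=\bigl(\alpha_1\,\beta^{-1}\alpha_x^{-1}\bigr)
\bigl(\alpha_{x/u}\,(\beta/u)\,\alpha_{1/u}^{-1}\bigr)=\lambda^{-1}\cdot(X/u)_*\lambda.\qedhere
\]
\end{proof}

We can now conclude. The map $\nu$ is a monoid morphism by proposition~\ref{prop:add}. Its image contains $\lambda=\nu(X)$ and all the elements $\lambda\cdot\iota\{u\}$, so it generates $\ppa$ by theorem~\ref{th:morel}. Since $\ppn$ is commutative, this group is abelian and equals $\Z\lambda\oplus\iota\KMW_1(k)$.

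Extend~\eqref{eq:eta} to a homomorphism $\rho\colon\ppa\to\GW(k)\times k^\times$ by setting $\rho(\lambda)=(\langle1\rangle,1)$. Lemma~\ref{lem:symbol} gives $\rho\nu[u]=(\langle u\rangle,u)$. By proposition~\ref{prop:inj}, $\rho\nu$ is injective, and hence so is $\nu$. Every element of $\ppa$ is thus a difference $\nu(f)-\nu(g)$, and such a difference vanishes only if $f\sim g$. So $\nu$ is a group completion.\qed

\begin{remark}
The morphism $\rho\nu$ and the composite in theorem~\ref{th:bezout} agree on the generators $[u]$, so they are equal. That is, the motivic invariant $\rho\nu(f)$ consists of the class and the determinant of $\Bez(f)$.
\end{remark}

\appendix
\section{Symmetric matrices over a polynomial ring}\label{sec:harder}

The following result is due to Harder; see \cite{Knebusch}. In \cite{Caz} it is deduced from a generalized Hermite inequality, following Ojanguren. For completeness we prove it by cancelling leading coefficients. Proofs by degree reduction are classical (compare \cite{Djokovic}), and no novelty is claimed here.

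\begin{proposition}\label{prop:harder}
Every $S\in\Sy_n(k[T])$ is $\SL$-congruent over $k[T]$ to a sum of blocks $\langle u\rangle$ and $\left(\begin{smallmatrix}0&u\\u&e\end{smallmatrix}\right)$, with $u\in k^\times$ and $e\in k[T]$. Moreover, $S(0)$ and $S(1)$ have the same determinant and the same class in $\GW(k)$.
\end{proposition}

\begin{proof}
Let $n\geq1$ and let $b$ be the form of $S$. Choose a basis $(v_i)$ of $k[T]^n$ and integers $d_i$ such that
\[
2\deg b(v_i,v_j)\leq d_i+d_j\qquad\text{for all }i,j,
\]
where $\deg0=-\infty$. The Gram determinant is a non-zero constant, and its degree is at most $d=\sum d_i$. So $d\geq0$, and we may choose the basis and the $d_i$ with $d$ minimal.

Suppose $d>0$. Let $c_{ij}$ be the coefficient of $T^{(d_i+d_j)/2}$ in $b(v_i,v_j)$, taken to be zero if $d_i+d_j$ is odd or negative. Then $\det(c_{ij})$ is the coefficient of $T^d$ in the Gram determinant, so it vanishes. The matrix $(c_{ij})$ splits into two blocks according to the parity of $d_i$. It therefore kills a non-zero vector $(a_i)$ on whose support this parity is constant. Choose $j$ in the support with $d_j$ maximal, and put
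\[
v=\sum_{a_i\neq0}a_iT^{(d_j-d_i)/2}v_i.
\]
Then $2\deg b(v,v_l)<d_j+d_l$ for every $l$, and consequently $\deg b(v,v)<d_j$. We can thus replace $v_j$ by $v$ and $d_j$ by $d_j-1$, which contradicts minimality.

Hence $d=0$. Some $d_i$ is then at most $0$, so $b(v_i,v_i)$ is constant. If it is non-zero, $v_i$ spans an orthogonal summand. If it is zero, choose $w$ with $b(v_i,w)=1$; then $v_i$ and $w$ span an orthogonal summand of the second kind. The complement is free, and we apply induction to it. Finally, rescaling one basis vector makes the determinant of the base change equal to $1$.

The determinant of $S$ is constant. It remains to check that the class of $\left(\begin{smallmatrix}0&u\\u&e\end{smallmatrix}\right)$ in $\GW(k)$ does not depend on $e\in k$. Let $(v,w)$ be the given basis and let $e\neq0$. Add an orthogonal vector $z$ of square $-e$. In the basis $(v,\,w+z,\,z+(e/u)v)$, the enlarged form has matrix $\left(\begin{smallmatrix}0&u\\u&0\end{smallmatrix}\right)\oplus\langle-e\rangle$, as required.
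\end{proof}

\begin{thebibliography}{99}

\bibitem{BHQW}
V.~Balch Barth, W.~Hornslien, G.~Quick and G.~M.~Wilson,
\emph{Making the motivic group structure on the endomorphisms of the projective line explicit},
arXiv:2306.00628.

\bibitem{Caz}
C.~Cazanave,
\emph{Algebraic homotopy classes of rational functions},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 511--534; arXiv:0912.2227.

\bibitem{Djokovic}
D.~\v Z.~Djokovi\'c,
\emph{Hermitian matrices over polynomial rings},
J. Algebra \textbf{43} (1976), 359--374.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{HK}
A.~Hogadi and G.~Kulkarni,
\emph{Gabber's presentation lemma for finite fields},
J. Reine Angew. Math. \textbf{759} (2020), 265--289.

\bibitem{Hoyois}
M.~Hoyois,
\emph{From algebraic cobordism to motivic cohomology},
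J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem{IMSTW}
J.~Igieobo, S.~McKean, S.~Sanchez, D.~Taylor and K.~Wickelgren,
\emph{Motivic configurations on the line},
arXiv:2411.15347.

\bibitem{KW}
J.~L.~Kass and K.~Wickelgren,
\emph{A classical proof that the algebraic homotopy class of a rational function is the residue pairing},
Linear Algebra Appl. \textbf{595} (2020), 157--181.

\bibitem{Knebusch}
M.~Knebusch,
\emph{Grothendieck- und Wittringe von nichtausgearteten symmetrischen Bilinearformen},
S.-B. Heidelberger Akad. Wiss. Math.-Natur. Kl. (1969/70), 93--157.

\bibitem{MH}
J.~Milnor and D.~Husemoller,
\emph{Symmetric bilinear forms},
Springer, 1973.

\bibitem{Morel}
F.~Morel,
\emph{$\A^1$-algebraic topology over a field},
Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem{MV}
F.~Morel and V.~Voevodsky,
\emph{$\A^1$-homotopy theory of schemes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

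\end{thebibliography}
\end{document}
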